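# Flat topological bands with any even Chern number by dipolar exchange interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Chern numbers dipolar exchange can produce when one polar molecule occupies each site of a Bravais lattice and all applied fields are spatially uniform. Exactly the even integers occur. On the square lattice, static dressing already gives an isolated lowest band with any even Chern number $C$. If a full energy gap is required, static dressing is limited to $|C|\le4$, and three levels attain this value. Periodic driving of the first excited rotational triplet removes the limit. On every Bravais lattice it gives bands with any even $C$ and any flatness ratio $f$, with a gap of at least $cV/(\sqrt{|C|}\ln^3 f)$, where $V$ is the exchange energy. No uniform drive improves on the scaling $1/\sqrt{|C|}$. All results are proved for a single excitation with the untruncated $1/R^3$ interaction.

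## I. Introduction

Flat bands with a Chern number larger than one are expected to host fractional phases that have no counterpart in a single Landau level [1]. Tight-binding models with arbitrary Chern number are known [2], sharp bounds in terms of the hopping range have been found for one family of models [3], and periodic quenches can generate large Chern numbers [4]. These constructions treat the hopping amplitudes as design parameters. In an array of dipoles, however, the hopping is fixed by geometry, is always on, and has long tails.

Dipolar exchange couples internal and orbital angular momentum [5], as observed with Rydberg atoms [6]. Peter *et al.* [7] showed that uniform fields suffice to turn this coupling into topological bands. They found $C=2$ on the square lattice, with a ratio of gap to bandwidth $f\approx1$, and $C=-1$ with $f\approx6.4$ on the honeycomb lattice. Other proposals reach $C=1$ or $2$ with spatially modulated dressing [8] or with two species [9]. A recent site-addressed bilayer has $C=1$ and $f\approx8.5$ [10]. Periodic driving has also been proposed for dipolar Hopf insulators [11].

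Here we show that neither the Chern number nor the flatness is bounded, even with one molecule per unit cell and no spatial structure in the fields. The main idea is to view the three dipolar lattice sums as a closed surface in three dimensions, which covers itself twice. Uniform fields place band degeneracies around this surface, and each enclosed degeneracy contributes $\pm2$ to the Chern number. We show how to enclose any number of them, and we find the limits on what static and driven fields can achieve.

Our pulse sequences combine average Hamiltonian theory [12], ensemble control [13] and quantum signal processing [14]. The last has recently been used in momentum space for state preparation [15]. To our knowledge, the three theorems below are new.

## II. Setup

We consider a Bravais lattice with unit nearest-neighbor distance and cell area $A_c$, and set $\hbar=1$. The vacuum has every molecule in its rotational ground state, which is not driven. An excitation can occupy $N$ internal levels and is exchanged at a single transition frequency. In the rotating frame, its Bloch Hamiltonian is

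$$
H(\mathbf k,t)=h(t)+V D^\dagger\Lambda(\mathbf k)D,\qquad
\Lambda(\mathbf k)=\sum_{\mathbf R\ne0}\frac{\mathbb 1-3\hat{\mathbf R}\hat{\mathbf R}^T}{R^3}\cos(\mathbf k\cdot\mathbf R). \tag{1}
$$

The Hermitian $N\times N$ matrix $h$ describes the applied fields and is the same on every site. We treat it as freely adjustable. The columns of the $3\times N$ matrix $D$ are the transition dipoles to the vacuum, normalized so that $\|D\|\le1$. A level with a vanishing column is called dark.

Both square-lattice models of Ref. [7] have this form, with $N=2$ and constant $h$. The bare $J=1$ triplet $|x\rangle,|y\rangle,|z\rangle$ has $N=3$ and $D=\mathbb 1$. Appendix A shows that microwaves give full control of $h$ in that case.

We use the dipolar dispersion relations $\epsilon^m_{\mathbf k}=\sum_{\mathbf R\neq0}e^{i\mathbf k\cdot\mathbf R+im\phi_{\mathbf R}}/R^3$ of Refs. [5,7] and collect them in the vector
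$$\boldsymbol\xi=(\operatorname{Re}\epsilon^2_{\mathbf k},\ \operatorname{Im}\epsilon^2_{\mathbf k},\ \epsilon^0_{\mathbf k}).$$
With Pauli matrices acting on $|x\rangle,|y\rangle$,

$$
\Lambda=\Lambda_\parallel\oplus\xi_3,\qquad \Lambda_\parallel=-\tfrac12\left(\xi_3\mathbb 1+3\xi_1\sigma_z+3\xi_2\sigma_x\right). \tag{2}
$$

For a drive of period $T$, the bands are the quasienergies $E$ modulo $2\pi/T$, where $e^{-iET}$ are the eigenvalues of the one-period propagator $U(\mathbf k)$. A band is *isolated* if it is nondegenerate at every $\mathbf k$. This is the condition under which Ref. [7] assigns Chern numbers. The *gap* $\Delta$ of a band is the distance between its energy range and those of all other bands. Its *flatness* is $\Delta$ divided by its width.

## III. Topological band structure

Momentum enters Eq. (1) only through $\boldsymbol\xi(\mathbf k)=\boldsymbol\xi(-\mathbf k)$. The projector on an isolated band is therefore defined on the Brillouin zone modulo $\mathbf k\sim-\mathbf k$. This quotient is a sphere, and the quotient map has degree two. Hence **every Chern number is even**, for static and driven fields alike. This is a special case of the known parity rule for inversion-symmetric bands [16].

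Next, regard $\boldsymbol\xi$ as a free point of $\mathbb R^3$. Suppose that a band is degenerate only at finitely many points $\mathbf p_i$, none of them on the surface $\boldsymbol\xi(\mathbf k)$. Let $q_i$ be its Chern number on a small sphere around $\mathbf p_i$. Then

$$
C=\sum_i q_i\,w(\mathbf p_i), \tag{3}
$$

where $w(\mathbf p)$ is the degree of the map $\mathbf k\mapsto(\boldsymbol\xi-\mathbf p)/|\boldsymbol\xi-\mathbf p|$. The same formula holds for a group of bands. We need the following properties of the surface, which are proved in Appendix B.

**Lemma.** (i) On every Bravais lattice there is a point $\mathbf p$ off the surface with $w(\mathbf p)=2$, for a suitable orientation.

(ii) On the square lattice, $\boldsymbol\xi(\mathbf k)=\boldsymbol\xi(\mathbf k')$ only if $\mathbf k'=\pm\mathbf k$. The surface is thus an embedded sphere, with $w=2$ inside and $w=0$ outside. In the plane $\xi_1=0$, the inside is the region
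$$|\xi_2|<Y(\xi_3),\qquad \epsilon^0_{\rm M}<\xi_3<\epsilon^0_\Gamma,$$
which contains the origin. The function $Y$ is positive and differentiable on this interval and tends to zero at its ends.

## IV. Static fields

We first keep $h$ constant, as in Ref. [7].

**Theorem 1.** On the square lattice the following hold.

(a) For every even $C\neq0$, the doublet $|x\rangle,|y\rangle$ can be coupled to $2|C|$ dark levels so that the lowest band is isolated and has Chern number $C$.

(b) For any $N$, $D$ and $h$, the states below an energy outside the spectrum have total Chern number $0$ or $\pm2$. Hence a band with $\Delta>0$ has $|C|\le4$, and $|C|\le2$ if it is the lowest band.

(c) There is a model with $N=3$ whose bands all have $\Delta>0$ and have Chern numbers $2,-4,2$.

The proof is given in Appendix C. In (a), the dark levels give the doublet a self-energy that oscillates with energy. This produces a chain of degeneracies with alternating charges, which we weave through the surface so that only one sign lies inside. In (b), the energy is fixed, and there is then room for only one degeneracy. The bands of (a) therefore overlap their neighbors in energy when $|C|>2$, and no static model of the form (1) on the square lattice has a flat band with $|C|>4$.

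## V. Periodically driven fields

A drive overcomes this obstruction without any additional levels.

**Theorem 2.** Consider the bare triplet on any Bravais lattice. There is a constant $c>0$, depending only on the lattice, with the following property. For every even $C\ne0$ and every $f\ge3$ there is a periodic, piecewise constant $h(t)$ whose three bands have Chern numbers $C,0,-C$. Each band has flatness at least $f$ and gap

$$
\Delta\ge\frac{c\,V}{\sqrt{|C|}\,\ln^3 f}. \tag{4}
$$

The construction aims at the propagator $(-i\,\hat{\mathbf m}\cdot\boldsymbol\sigma)\oplus1$, where $\hat{\mathbf m}(\mathbf k)$ is a unit vector of degree $|C|$. This propagator has three exactly flat bands spaced by $\pi/2T$, so the task is to keep $T$ short.

Fast pulses isolate one lattice sum $\xi_j$ at a time. Signal processing turns it into a function with $L$ oscillations in a time of order $L/V$. We use two such functions to place $|C|/2$ degeneracies on a two-dimensional grid enclosed by the surface, so that $L\sim\sqrt{|C|}$ suffices. A quadratically convergent recursion then flattens the bands. Appendix D gives the proof.

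## VI. Bound on the gap

The dependence on $C$ in Eq. (4) is optimal.

**Theorem 3.** For any $N$, any $D$ and any static or periodic $h$, a band with gap $\Delta>0$ obeys

$$
|C|\le\frac{2\pi^3Z}{A_c}\,\frac{V^2}{\Delta^2},\qquad Z=\sum_{\mathbf R\ne0}R^{-4}. \tag{5}
$$

On the square lattice, $Z\approx6.027$ and $\Delta<19.4\,V/\sqrt{|C|}$.

The argument is a driven counterpart of the bounds relating Chern number, hopping range and gap in Ref. [17].

*Proof.* A static model may be treated as periodic with a very small $T$. We first truncate the sum in Eq. (1), which makes $U(\mathbf k)$ smooth. Since $h$ does not depend on $\mathbf k$, we have $\|\partial_\mu U\|\le TV\|\partial_\mu\Lambda\|$.

The band eigenvalue of $U$ is separated from the others by at least $2\sin(\Delta T/2)\ge2\Delta T/\pi$. Let $\psi$ be its eigenvector and $Q=\mathbb 1-\psi\psi^\dagger$. Differentiating the eigenvalue equation gives
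$$\|Q\,\partial_\mu\psi\|\le\frac{\pi V}{2\Delta}\|\partial_\mu\Lambda\|.$$
The modulus of the Berry curvature is at most $\sum_\mu\|Q\,\partial_\mu\psi\|^2$.

A traceless Hermitian $3\times3$ matrix obeys $\|X\|^2\le\frac23\operatorname{tr}X^2$, and $\operatorname{tr}(\mathbb 1-3\hat{\mathbf R}\hat{\mathbf R}^T)^2=6$. By Parseval's identity, the zone average of $\sum_\mu\|\partial_\mu\Lambda\|^2$ is thus at most $4Z$. Integrating over the zone, of area $4\pi^2/A_c$, and dividing by $2\pi$ gives Eq. (5).

The truncated sums converge uniformly. As the cutoff is removed, the gap converges and $C$ is eventually constant, so the bound holds for the full interaction. ∎

At any fixed flatness, the largest gap available for Chern number $C$ is therefore of exact order $V/\sqrt{|C|}$.

## VII. Detection and outlook

The Chern number of a driven band equals the difference between the net numbers of chiral edge modes in its two adjacent gaps [18]. It can therefore be probed through the motion of an excitation along the boundary. A periodic perturbation of norm less than $\Delta/2$ cannot close the gaps, because it moves quasienergies by at most its norm. This covers weak inhomogeneous level shifts and small control errors.

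Our results settle what is possible within Eq. (1), but they are not optimized protocols. We have not estimated the gaps in Theorem 1 or the constant $c$, and we do not claim that the factor $\ln^3f$ is optimal. The pulses must be strong compared with $V$ and weak compared with the rotational splitting. The drive period generally exceeds $1/V$, so the flat bands do not by themselves imply a fractional Chern insulator at finite density. That question, and the effect of missing molecules on the driven bands, remain open.

## Appendix A: Microscopic form of the drive

We neglect nuclear spin and work in the rotating wave approximation. Without a static field, only the $J=1$ triplet has a transition dipole $d_{01}$ to the ground state. The resonant part of the dipole-dipole interaction then gives Eq. (1) with $V=d_{01}^2/4\pi\epsilon_0a^3$, where $a$ is the lattice spacing.

A microwave of unit polarization $e$ couples a triplet state $v$ to $J=2$ through the symmetric traceless part of $e\otimes v$. The squared norm of this part is $v^\dagger X(ee^\dagger)v$, where
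$$X(\rho)=\tfrac12(\mathbb 1\operatorname{tr}\rho+\rho)-\tfrac13\rho^T .$$
An off-resonant tone thus adds a multiple of $X(ee^\dagger)$ to $h$, with a sign set by the detuning.

The map $X$ has eigenvalue $5/3$ on the identity, $1/6$ on real symmetric traceless matrices, and $5/6$ on imaginary antisymmetric matrices. It is therefore invertible. Since the matrices $ee^\dagger$ span all Hermitian matrices, finitely many tones produce any $h$.

## Appendix B: Dipolar lattice sums

*Part (i).* For even $m$, the sum for $\epsilon^m_{\mathbf k}-\epsilon^m_\Gamma$ is a Riemann sum in $\mathbf r=|\mathbf k|\mathbf R$. Its integrand is bounded by $\min(1/2r,2/r^3)$, so uniformly in the direction $\varphi$ of $\mathbf k$,

$$
\epsilon^m_{\mathbf k}-\epsilon^m_\Gamma=\frac{|\mathbf k|}{A_c}\int d^2r\,\frac{\cos(\hat{\mathbf k}\cdot\mathbf r)-1}{r^3}\,e^{im\phi_{\mathbf r}}+o(|\mathbf k|).
$$

For $m=2$ the integral equals $-\frac{2\pi}3e^{2i\varphi}$, as in Ref. [7]. Thus $\epsilon^2_{\mathbf k}-\epsilon^2_\Gamma$ is nonzero in a punctured disc around $\Gamma$ and winds twice there.

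The function $\xi_3$ has its unique maximum at $\Gamma$. Take $\mathbf p=\boldsymbol\xi(\Gamma)-(0,0,\delta)$, with $\delta>0$ so small that $\xi_3\ge p_3$ only inside the disc. The upward ray from $\mathbf p$ then meets the surface only at $\Gamma$, with local degree two. Hence $w(\mathbf p)=2$.

*Part (ii).* We use the theta function method for lattice sums [19]. Let $\theta(q)=\sum_{j\in\mathbb Z}e^{-sj^2}\cos jq$. Writing powers of $R$ as Gaussian integrals gives

$$
\begin{aligned}
\xi_3&=\frac{2}{\sqrt\pi}\int_0^\infty ds\,s^{1/2}\,\big[\theta(k_x)\theta(k_y)-1\big],\\
\xi_1&=\frac{2}{\sqrt\pi}\int_0^\infty ds\,s^{1/2}\,\Big\{\theta(k_x)\big[\theta(k_y)+\tfrac43s\,\theta''(k_y)\big]-1\Big\},\\
\xi_2&=-\frac{8}{3\sqrt\pi}\int_0^\infty ds\,s^{3/2}\,\theta'(k_x)\theta'(k_y).
\end{aligned}
$$

In the second line we used $(x^2-y^2)/R^5=1/R^3-2y^2/R^5$.

The Jacobi product
$$\theta(q)=\prod_{j\ge1}(1-e^{-2js})\left(1+2e^{-(2j-1)s}\cos q+e^{-(4j-2)s}\right)$$
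shows that $\theta>0$, and that $\theta'<0$ on $(0,\pi)$. The Poisson form $\theta=\sqrt{\pi/s}\sum_je^{-(q-2\pi j)^2/4s}$ gives $\theta''\ge-\theta/2s$. Hence $\theta+\frac43s\theta''\ge\theta/3>0$.

On $[0,\pi]^2$, it follows that $\xi_3$ decreases strictly in both variables and that $\xi_1$ decreases strictly in $k_x$. Since $\xi_1$ is antisymmetric under $k_x\leftrightarrow k_y$, it increases strictly in $k_y$.

For two distinct points of this square, the coordinates change either in the same sense or in opposite senses. In the first case $\xi_3$ differs, and in the second $\xi_1$ differs. So $(\xi_1,\xi_3)$ determines $(|k_x|,|k_y|)$. Finally, $\xi_2$ has the sign of $-\sin k_x\sin k_y$, which fixes $\mathbf k$ up to inversion. The surface is therefore an embedded sphere, and the Jordan–Brouwer theorem together with part (i) gives the values of $w$.

By monotonicity, $\xi_1=0$ exactly on the diagonals $\mathbf k=(q,\pm q)$. There $\xi_2=\mp Y$, with $Y>0$ for $0<q<\pi$ and $Y=0$ at the ends. For $0<q<\pi$ we may differentiate under the integrals, because the derivatives of the integrands decay rapidly as $s\to0$ and $s\to\infty$. This gives $d\xi_3/dq<0$, so $Y$ is a differentiable function of $\xi_3$.

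The upward ray from an axis point between M and $\Gamma$ meets only $\Gamma$, so such points are inside. They include the origin, because $\xi_3$ has zero mean and takes its extreme values at M and $\Gamma$. ∎

## Appendix C: Static models

We set $V=1$. We repeatedly use that a congruence $X\mapsto S^\dagger XS$, with $S(\mathbf k)$ continuous and invertible, preserves the rank and Chern number of the negative eigenspace of an invertible $X(\mathbf k)$. Passing to a Schur complement is such a congruence. Complex conjugation of $h$ and $D$ reverses all Chern numbers, so overall signs are immaterial.

*Proof of (a).* Let $n=|C|/2$. Couple the doublet by $2\times2$ matrices $B_j$ to pairs of dark levels at energies $\varepsilon j$, for $j=1,\dots,2n$. For $E<\varepsilon$, the Schur complement of $H-E$ is $M(E)+\Lambda_\parallel$, with

$$
M(E)=A-E-\sum_j\frac{B_jB_j^\dagger}{\varepsilon j-E}.
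$$

Here $A$ is the block of $h$ on the doublet. Define $P(x)=\prod_{j=1}^{2n}(x+j)$ and $Q(x)=\prod_{j=1}^{2n}(j-x)$, and expand in partial fractions,
$$R(x)=\frac{P\sigma_y+P'\sigma_x}{Q}=\sigma_y-\sum_j\frac{R_j}{j-x}.$$
Fix $\kappa>0$ such that $\kappa\|R_j\|<1$ for all $j$. Let $Y$ take its maximum $Y_*$ at $z_*$. We choose
$$B_jB_j^\dagger=\varepsilon^2(\mathbb 1+\kappa R_j),\qquad A=\tfrac12(z_*+3Y_*\sigma_x)+\varepsilon\kappa\sigma_y .$$
Then

$$
M(\varepsilon x)=\tfrac12(z_*+3Y_*\sigma_x)+\varepsilon\,[g(x)+\kappa R(x)],\qquad g(x)=-x-\sum_j\frac1{j-x}.
$$

The Schur complement is positive definite for $E\to-\infty$ and negative definite for $E\to\varepsilon^-$. So exactly two eigenvalues of $H$ lie below $\varepsilon$, for every $\boldsymbol\xi\in\mathbb R^3$. They coincide precisely when $M(E)+\Lambda_\parallel=0$ for some $E<\varepsilon$.

The $\sigma_y$ component of this equation requires $P(x)=0$. The other components then give the $2n$ degeneracy points

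$$
\mathbf p_j=\Big(0,\ Y_*+\tfrac23\varepsilon\kappa\,r_j,\ z_*+2\varepsilon g(-j)\Big),\qquad r_j=\frac{P'(-j)}{Q(-j)} .
$$

The $r_j$ are nonzero and alternate in sign. Points with $r_j>0$ lie outside the surface. Since $Y'(z_*)=0$, the value of $Y$ at the height of $\mathbf p_j$ is $Y_*-o(\varepsilon)$. For small $\varepsilon$, the $n$ points with $r_j<0$ therefore lie inside.

At $\mathbf p_j$, the two null vectors of $H-E$ with unit doublet components have the Gram matrix $G=-M'(E)>0$. First-order perturbation theory gives the effective Hamiltonian $G^{-1/2}\Lambda_\parallel(\delta\boldsymbol\xi)G^{-1/2}$. Its traceless part vanishes for some $\delta\boldsymbol\xi\ne0$ only if $\Lambda_\parallel(\delta\boldsymbol\xi)$ is proportional to $G$, which requires $G$ to be real.

The charge is therefore $\pm1$, and it is constant on the convex set of positive $G$ with positive $\sigma_y$ component. That component equals $-\kappa r_j$, so all enclosed points have the same charge. Equation (3) gives Chern number $\pm2n$. ∎

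*Proof of (b).* Let $E$ lie outside the spectrum. We may add decoupled levels and make small perturbations. So we may assume that $D$ has rank three and that the block of $h-E$ on $\ker D$ is invertible. A constant congruence then turns $H-E$ into the direct sum of a constant matrix and $M+\Lambda(\mathbf k)$, with $M$ a constant Hermitian $3\times3$ matrix. A further perturbation ensures that $\operatorname{Im}M_{12}\ne0$ and $\operatorname{Im}(M_{13}\bar M_{23})\neq0$.

As $\boldsymbol\xi$ and $\lambda$ vary, $X=\Lambda(\boldsymbol\xi)-\lambda$ runs bijectively through the real symmetric matrices with $X_{13}=X_{23}=0$. Two eigenvalues of $M+\Lambda(\boldsymbol\xi)$ coincide at $\lambda$ exactly when $M+X=s\,vv^\dagger$ for some vector $v$ and sign $s$. This requires

$$
M_{13}=s\,v_1\bar v_3,\qquad M_{23}=s\,v_2\bar v_3,\qquad s|v_3|^2=\frac{\operatorname{Im}(M_{13}\bar M_{23})}{\operatorname{Im}M_{12}} .
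$$

These equations fix $s$, and fix $v$ up to a phase. There is thus at most one degeneracy point in $\mathbb R^3$, and it is twofold.

To find its charge, take $v_3>0$. Suppose that a matrix $X'$ of the above form has zero compression to $v^\perp$. Then $X'=vu^\dagger+uv^\dagger$, and we can make $u_3$ real by adding an imaginary multiple of $v$ to $u$. The conditions $X'_{13}=X'_{23}=0$ give $u_j=-(u_3/v_3)v_j$ for $j=1,2$. Therefore
$$0=\operatorname{Im}X'_{12}=-2s\,(u_3/v_3)\operatorname{Im}M_{12},$$
which forces $u=0$.

The traceless first-order splitting is thus an invertible linear function of $\delta\boldsymbol\xi$, and the charge is $\pm1$. Let $\nu$ be the number of negative eigenvalues on the surface. Applying Eq. (3) to the lowest $\nu$ levels, with $w\in\{0,2\}$, gives a total Chern number of $0$ or $\pm2$. ∎

*Proof of (c).* Let $e_\pm=(e_x\pm ie_y)/\sqrt2$, $u=(\sqrt2e_z+e_-)/\sqrt3$ and $v=(e_z-\sqrt2e_-)/\sqrt3$. In the basis $(e_+,u)$ of $v^\perp$, the compression of $\Lambda$ is
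$$-\tfrac12\big(\sqrt3\,\xi_1\sigma_x+\sqrt3\,\xi_2\sigma_y+\xi_3\sigma_z\big).$$
The origin is inside the surface. So this matrix is invertible for all $\mathbf k$, and its negative eigenvector has Chern number $C_0=\pm2$.

Put $M=Lvv^\dagger+\eta\mathbb 1$, with $L$ large and $\eta>0$ small. Eliminating $v$ from $\pm M+\Lambda$ leaves a small perturbation of the compression. Hence $M+\Lambda$ has one negative eigenvalue and $-M+\Lambda$ has two, in both cases with total Chern number $C_0$. Since $\Lambda$ is real, $-\bar M+\Lambda$ has two negative eigenvalues with total Chern number $-C_0$.

The matrix $G=\operatorname{Re}M$ is positive definite. Consider

$$
H=G^{-1/2}\,(i\operatorname{Im}M+\Lambda)\,G^{-1/2},
$$

which has the form (1) up to a positive factor. Then $H+1$ is congruent to $M+\Lambda$, and $H-1$ is congruent to $-\bar M+\Lambda$. The energies $\mp1$ thus lie in full gaps, and the three Chern numbers are $C_0,-2C_0,C_0$. ∎

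## Appendix D: Pulse sequences

We prove Theorem 2 in five steps. All approximations are in operator norm and uniform in $\mathbf k$.

A *word* is a finite product of constant SU(2) matrices and rotations $\exp(-i\tau\xi_j(\mathbf k)\sigma_z)$ with real $\tau$. Its *length* $\ell$ is the sum of all $|\tau|$. Conjugation by constants turns $\sigma_z$ into any other axis without changing the length.

*Step 1: Words can be implemented.* For every word $S$, the matrix $S\oplus1$ can be approximated arbitrarily well by a drive with $T\le(2\ell+1)/V$.

To see this, average $\Lambda$ over conjugation with $\operatorname{diag}(\pm1,1,1)$. This leaves a traceless diagonal matrix $(\lambda_1,\lambda_2,\lambda_3)$. Averaging over the three arrangements $(\lambda_1,\lambda_2,\lambda_3)$, $(\lambda_3,\lambda_2,\lambda_1)$ and $(\lambda_1,\lambda_3,\lambda_2)$ gives
$$\tfrac13(\lambda_1-\lambda_2)\,\sigma_z\oplus0=-\xi_1\sigma_z\oplus0 .$$
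A preceding rotation of $|x\rangle,|y\rangle$ by $45^\circ$ replaces $\xi_1$ by $\pm\xi_2$. For $\xi_3$, we first average the diagonal matrix over $x\leftrightarrow y$ and permute it to $(\xi_3,-\xi_3/2,-\xi_3/2)$. The same three arrangements then give $\frac12\xi_3\sigma_z\oplus0$. Exchanging $x$ and $y$ reverses each sign.

So for some $g_j\ge\frac12$, the matrix $\pm g_j\xi_j\sigma_z\oplus0$ is a convex combination of conjugates of $\Lambda$ by constant unitaries. The Lie product formula implements each rotation to any accuracy with a free evolution time of at most $2|\tau|/V$. Strong short pulses implement the finitely many constant unitaries with arbitrarily small total time and error, because $\Lambda$ is bounded.

*Step 2: Functions of one lattice sum.* Let $\phi$ be a real function with Lipschitz constant $L$, and let $0<\eta<1$. Then $\exp(-i\phi(\xi_j)\sigma_z)$ is within $\sqrt{3\eta}$ of a word of length $O(1+L/\eta)$. The implied constant depends only on the lattice.

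Choose $\lambda$ so that $\vartheta=\lambda\xi_j$ stays in $[-\pi/2,\pi/2]$. Extend $e^{-i\phi}$ by reflection to a $2\pi$-periodic Lipschitz function of $\vartheta$. Convolution with the nonnegative Jackson kernel gives a trigonometric polynomial $u$ of degree $d=O(1+L/\eta)$, with $|u|\le1$ and $|u-e^{-i\phi}|\le\eta$.

By the Fejér–Riesz theorem, $1-|u|^2=|v|^2$ for a trigonometric polynomial $v$ of degree at most $d$. Since $|v|^2\le2\eta$, the SU(2) matrix
$$F=\begin{pmatrix}u&-\bar v\\ v&\bar u\end{pmatrix}$$
is within $\sqrt{3\eta}$ of the target.

We now use the standard factorization of signal processing [14]. With $z=e^{i\vartheta}$, the matrix $G=z^dF$ is a polynomial in $z$. It is unitary on the unit circle and has determinant $z^{2d}$. Let $\Pi$ project on a null vector of $G(0)$. Then $G(z)(z^{-1}\Pi+\mathbb 1-\Pi)$ is again a unitary polynomial, and the degree of its determinant is lower by one.

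After $2d$ steps we reach a unitary polynomial of unit determinant. Its inverse contains only nonnegative powers of $z$, being the adjugate, and only nonpositive powers, being the adjoint. It is therefore a constant $G_0$, and
$$F=G_0\prod_{l=1}^{2d}\exp\!\big[i\vartheta(2\Pi_l-\mathbb 1)/2\big]$$
is a word of length $\lambda d$.

*Step 3: Combining functions.* Consider uniformly bounded sequences of real functions $g_n(\mathbf k)$, $n\ge1$. Call such a sequence *fast* if, for each real $t$ and each $\eta>0$, there is a $K$ independent of $n$ such that $e^{-itg_n\sigma_z}$ is within $\eta$ of a word of length at most $K\sqrt n$. By Step 2, uniformly bounded functions of a single $\xi_j$ with Lipschitz constants $O(\sqrt n)$ are fast.

Constants, real linear combinations and uniform limits of fast sequences are fast. So are products, since for $\tau=\sqrt{t/2N'}$ and $t>0$,

$$
\left(e^{-i\tau g\sigma_x}e^{-i\tau g'\sigma_y}e^{i\tau g\sigma_x}e^{i\tau g'\sigma_y}\right)^{N'}\longrightarrow e^{-itgg'\sigma_z}\qquad(N'\to\infty).
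$$

The rate of convergence depends only on $t$ and on the bounds for $g$ and $g'$, and not on $n$. Negative $t$ follows by conjugation. By the Stone–Weierstrass theorem, a fixed continuous function of finitely many fast sequences, taken on a compact set containing their values, is fast.

*Step 4: A target of degree $2n$.* Let $n=|C|/2$. By part (i) of the Lemma there is a closed cube, centered at a point $\mathbf p$ with $w(\mathbf p)=2$, that does not meet the surface. Shift and rescale $\boldsymbol\xi$ to coordinates $(x,y,z)$ in which this cube is $[-1,1]^3$. Put
$$N_1=\lceil\sqrt n\,\rceil,\qquad N_2=\lceil n/N_1\rceil,\qquad r=N_1N_2-n,$$
so that $N_2\le N_1$ and $0\le r<N_1$.

Let $s(t)=\max(-1,\min(1,t))$. Let $\chi(t)$ equal $1$ for $t\le-3\pi/4$, equal $0$ for $t\ge-\pi/4$, and be linear in between. With $\alpha=\pi N_1[1+s(x)]$ and $\beta=\pi N_2[1+s(y)]$, we define

$$
\begin{aligned}
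\mathbf m&=\big(\sin\alpha,\ \sin\beta,\ \mu+s(z)\big),\\
\mu&=2+\cos\alpha+\cos\beta+2\chi(\alpha-2\pi r)\,\chi(\beta-2\pi).
\end{aligned}
$$

This is a periodically repeated Qi–Wu–Zhang model [20], with a last term that removes $r$ of its degeneracies.

Where $\sin\alpha=\sin\beta=0$, we have $\mu\in\{0,2,4,6\}$. So $\mathbf m$ vanishes exactly when $z=0$, both $\alpha$ and $\beta$ are odd multiples of $\pi$, and the product of the $\chi$'s is zero. There are $N_1N_2-r=n$ such points. All lie in the open cube, and each has a positive Jacobian.

Outside the open cube, $|\mathbf m|\ge\frac12$. This is clear unless $|\sin\alpha|$ and $|\sin\beta|$ are both below $\frac12$. In that case each $\chi$ is $0$ or $1$, and $\mu$ is within $2-\sqrt3<0.27$ of an even integer. If $|z|\ge1$, this gives $|m_3|>0.73$. If $|x|\ge1$ or $|y|\ge1$, one cosine equals $1$, so $\mu\ge2$ and $m_3\ge1$.

Thus $\hat{\mathbf m}$ has degree $n$ on the boundary of the cube, and degree $2n$ on the Brillouin zone.

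The vector $\mathbf m$ is a fixed polynomial in seven bounded functions of one variable, each with Lipschitz constant $O(\sqrt n)$. Since $\frac12\le|\mathbf m|\le8$ on the surface, Step 3 shows that the components of $\hat{\mathbf m}$ are fast. Apply the Lie product formula, with a number of steps independent of $n$, to $\exp(-i\frac\pi2\hat{\mathbf m}\cdot\boldsymbol\sigma)$. This gives a word $S_0$ with

$$
\|S_0+i\,\hat{\mathbf m}\cdot\boldsymbol\sigma\|\le10^{-3},\qquad \ell(S_0)\le K\sqrt n,
$$

where $K$ depends only on the lattice.

*Step 5: Flattening.* We use a recursion in the spirit of concatenated composite pulses [21]. Write a word as $S=\exp[-i(\frac\pi2+\delta)\,\hat{\mathbf n}\cdot\boldsymbol\sigma]$, so that $-S^2=\exp(-2i\delta\,\hat{\mathbf n}\cdot\boldsymbol\sigma)$. For $S_0$ we have $|\delta|\le1/400$, and $\hat{\mathbf n}$ has degree $2n$.

Let $R_x,R_y,R_z\in{\rm SU}(2)$ represent the rotations $O_x,O_y,O_z$ about the coordinate axes by the angle $\gamma$ with $\cos\gamma=-3/4$. Define

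$$
S'=S\prod_{b=x,y,z}R_b(-S^2)R_b^\dagger .
$$

This word is seven times as long as $S$. For every unit vector, $\sum_b\hat{\mathbf n}\cdot O_b\hat{\mathbf n}=1+2\cos\gamma=-\frac12$. At fixed $\hat{\mathbf n}$, the linear term of the trace therefore cancels:

$$
\tfrac12\operatorname{tr}S'=-\delta-2\delta\sum_b\hat{\mathbf n}\cdot O_b\hat{\mathbf n}+O(\delta^2)=O(\delta^2).
$$

The generators of $S'$ with respect to $\delta$ have total norm $7$, so the second derivative of $\frac12\operatorname{tr}S'$ is bounded by $49$. It follows that $|\sin\delta'|\le49\delta^2/2$, and hence $40|\delta'|\le(40\delta)^2$. Moreover, $\|S'-S\|\le6|\delta|<0.1$, so the degree of $\hat{\mathbf n}$ is unchanged.

After $l$ iterations, $|\delta|\le10^{-2^l}/40$. Take the least $l$ with $2^l\ge\ln f$. Then $|\delta|\le1/(40f)$ and $7^l\le8\ln^3f$.

Finally, implement the resulting word by Step 1, so accurately that the three eigenphases of $U(\mathbf k)$ stay within $1/(2f)$ of $-\pi/2$, $0$ and $\pi/2$. The spectral projectors are then close to those of $S\oplus1$, so the Chern numbers are $\pm2n,\,0,\,\mp2n$. Reversing $m_3$ selects the sign.

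Each band has a width of at most $1/(fT)$ and a gap of at least $(\pi/2-1/3)/T>1/T$. Its flatness is thus at least $f$. Since $T\le(16K\sqrt n\,\ln^3f+1)/V$, Eq. (4) follows. ∎

## References

1. E. J. Bergholtz and Z. Liu, Int. J. Mod. Phys. B **27**, 1330017 (2013).
2. M. Trescher and E. J. Bergholtz, Phys. Rev. B **86**, 241111(R) (2012); S. Yang, Z.-C. Gu, K. Sun, and S. Das Sarma, Phys. Rev. B **86**, 241112(R) (2012).
3. C. Arriagada Cortés and V. Juričić, arXiv:2609.31437.
4. T.-S. Xiong, J. Gong, and J.-H. An, arXiv:1601.04437; L. Zhou and J. Gong, arXiv:1804.06407.
5. S. V. Syzranov, M. L. Wall, V. Gurarie, and A. M. Rey, Nat. Commun. **5**, 5391 (2014).
6. V. Lienhard *et al.*, Phys. Rev. X **10**, 021031 (2020).
7. D. Peter, N. Y. Yao, N. Lang, S. D. Huber, M. D. Lukin, and H. P. Büchler, Phys. Rev. A **91**, 053617 (2015), arXiv:1410.5667.
8. N. Y. Yao *et al.*, Phys. Rev. Lett. **109**, 266804 (2012); Phys. Rev. A **92**, 033609 (2015).
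9. M. Kiffner, E. O'Brien, and D. Jaksch, arXiv:1609.02736.
10. X. Wang and C. Chen, arXiv:2611.35057.
11. T. Schuster *et al.*, Phys. Rev. Lett. **127**, 015301 (2021).
12. U. Haeberlen and J. S. Waugh, Phys. Rev. **175**, 453 (1968); S. Choi, N. Y. Yao, and M. D. Lukin, Phys. Rev. Lett. **119**, 183603 (2017).
13. J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).
14. G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016); J. Haah, Quantum **3**, 190 (2019).
15. X.-H. Yu and X. Gao, arXiv:2611.38459.
16. T. L. Hughes, E. Prodan, and B. A. Bernevig, Phys. Rev. B **83**, 245132 (2011).
17. C.-M. Jian, Z.-C. Gu, and X.-L. Qi, arXiv:1209.3861; Y. Onishi and L. Fu, arXiv:2306.00078.
18. M. S. Rudner, N. H. Lindner, E. Berg, and M. Levin, Phys. Rev. X **3**, 031005 (2013).
19. H. L. Montgomery, Glasgow Math. J. **30**, 75 (1988).
20. X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B **74**, 085308 (2006).
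21. K. R. Brown, A. W. Harrow, and I. L. Chuang, Phys. Rev. A **70**, 052318 (2004).
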